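\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ep}{\epsilon}

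\title[Blow-up equations for E-strings]{Blow-up equations and $E_8$ symmetry for the elliptic genera of E-strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim--Kim--Lee--Park--Vafa expressed the elliptic genus of $k$ E-strings as a sum of Jeffrey--Kirwan residues over the flat $\rO(k)$-bundles on an elliptic curve. Gu--Haghighat--Klemm--Sun--Wang conjectured that these elliptic genera satisfy $241$ bilinear relations, the elliptic blow-up equations. We prove the equations for every $k$, by wall crossing for three self-dual quivers attached to the blown-up plane. We also show that they determine all the elliptic genera from the first one. It follows that the residue formula has the predicted affine $E_8$ symmetry for every $k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
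Blow-up equations compare an instanton partition function on $\bC^2$ with its counterpart on the blow-up at the origin. Nakajima--Yoshioka \cite{ny05} proved them for pure unitary gauge theory and deduced Nekrasov's conjecture. Similar equations have since been conjectured for refined topological strings \cite{hsw18} and for six-dimensional superconformal field theories.

A basic six-dimensional example is the E-string theory \cite{mnvw98}. It has no gauge group, so there is no moduli space of instantons to start from. Kim--Kim--Lee--Park--Vafa \cite{kklpv17} found a residue formula for its $k$-string elliptic genus
\[
Z_k(m;\ep_1,\ep_2), \qquad m=(m_1,\dots,m_8)\in\bC^8,
\]
which we recall in Definition \ref{def:Z}. It depends also on a modulus $\tau$, and begins with
\[
Z_0=1,\qquad Z_1=\frac{\vartheta_{E_8}(m)}{\theta(\ep_1)\theta(\ep_2)}.
\]
Here $\theta$ is the odd Jacobi theta function and $\vartheta_{E_8}$ is the theta function of the $E_8$ lattice. Our main result proves the equations conjectured by Gu--Haghighat--Klemm--Sun--Wang \cite{ghksw20}.

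\begin{thm}[Theorem \ref{thm:blowup}]\label{thm:intro1}
For every $k\geq0$ and every root $\alpha$ of $E_8$, putting $c=\alpha\cdot m+\ep_1+\ep_2$, we have
\begin{multline}\label{eq:unity}
\sum_{k_1+k_2=k}\theta(c-k_1\ep_1-k_2\ep_2)\,
Z_{k_1}(m+\ep_1\alpha;\ep_1,\ep_2-\ep_1)\,
Z_{k_2}(m+\ep_2\alpha;\ep_1-\ep_2,\ep_2)\\
=\theta(c)\,Z_k(m;\ep_1,\ep_2).
\end{multline}
Moreover,
\begin{equation}\label{eq:vanishing}
\sum_{k_1+k_2=k}\theta(k_1\ep_1+k_2\ep_2)\,
Z_{k_1}(m;\ep_1,\ep_2-\ep_1)\,Z_{k_2}(m;\ep_1-\ep_2,\ep_2)=0.
\end{equation}
\end{thm}

These are called the \emph{unity} and the \emph{vanishing} equations.

The E-string theory is expected to have the symmetry $E_8$, but the residue formula only displays the Weyl group of $D_8$. Its enhancement to $E_8$ was predicted in \cite{kklpv17}. We deduce it from the unity equations.

\begin{thm}[Theorems \ref{thm:unique} and \ref{thm:E8}]\label{thm:intro2}
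The equations (\ref{eq:unity}) determine the Fourier expansions of all $Z_k$ from those of $Z_0$ and $Z_1$. For every $k$, the function $Z_k$ is a Weyl invariant theta function of level $k$ for the lattice $E_8$.
\end{thm}

\subsection{Strategy of the proof}
We construct three quivers with relations, for the half-integral roots, the integral roots and $\alpha=0$. Each has a stability parameter with two chambers. In one chamber the representations describe $k$ points of $\bC^2$ with an orthogonal structure. In the other they describe such points on the blow-up, where the torus has two fixed points.

To each quiver we attach an elliptic function. Ellipticity requires one extra theta factor in the determinant representation, and this produces the coefficients in (\ref{eq:unity}) and (\ref{eq:vanishing}). The total residue does not depend on the chamber.

The main task is to evaluate it in each chamber. The poles are not simple in general, and strictly semistable points occur. We therefore do not enumerate poles. We write each local residue as the integral of an Euler class, localize it to the zero locus of the relations, and apply Luna's slice theorem. The slices turn out to be the local models of $Z_k$ in one chamber, and of $Z_{k_1}Z_{k_2}$ in the other.

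\subsection{Relation to existing works}
To our knowledge, the equations of Theorem \ref{thm:intro1} and the $E_8$ symmetry had been verified only for small $k$ or to finite order in series expansions; see \cite{ghksw20,hsw18,kklpv17}.

The derivation of blow-up equations by wall crossing is due to Nakajima--Yoshioka \cite{ny11a,ny11c}, who treated unitary groups using the quiver of King \cite{kin89}. Filoche--Hohenegger--Kimura \cite{fhk26} recently revisited this wall crossing for pure $\mathrm{SU}(N)$ theory. Our first quiver is the unframed self-dual form of King's quiver. Self-dual monads on the blow-up appear in Bryan--Sanders \cite{bs00}.

Residue formulas for elliptic genera, and their independence of the chamber, go back to Benini--Eager--Hori--Tachikawa \cite{beht15}. We include a proof of the case that we need. The use of an auxiliary flag variety to remove strictly semistable points is familiar from Mochizuki \cite{moc09}.

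The functions $Z_k$ are also expected to encode the refined curve counting invariants of the canonical bundle of a rational elliptic surface. We do not address this comparison. Throughout, $Z_k$ is defined by the residue formula.

\subsection{Organization of the paper}
Section \ref{sec:prel} contains the facts on theta functions and residues that we use. In Section \ref{sec:quiver} we define $Z_k$ and the three quivers. The theorems are proved in Section \ref{sec:proof}. Section \ref{sec:ex} works out the cases $k=1,2$.

\begin{NaC}
We fix $\tau$ in the upper half plane, and put $\Lambda=\bZ+\bZ\tau$, $E=\bC/\Lambda$ and $q=e^{2\pi i\tau}$.
\begin{itemize}
\item For $\nu=0,\frac12,\frac{1+\tau}2,\frac\tau2\in E[2]$, we write $\theta_\nu$ for Jacobi's first, second, third and fourth theta function. The first one is
\[
\theta(z)=\theta_0(z)=-i\sum_{j\in\bZ+1/2}(-1)^{j-1/2}q^{j^2/2}e^{2\pi ijz}.
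\]
\item The lattice $E_8\subset\mathbb{R}^8$ is generated by $D_8$ and $(\frac12,\dots,\frac12)$.
\item The parameters are \emph{generic}: $1,\tau,\ep_1,\ep_2,m_1,\dots,m_8$ are linearly independent over $\bQ$. Identities extend to other values by continuity.
\item Reductive groups may be disconnected. For such a group $H$ with maximal torus $T$, we put $W_H=N_H(T)/T$ and write $\Delta_H$ for the product of all the roots. For a representation $R$, we write $e(R)$ for the product of its weights. We call $R$ \emph{pointed} if its weights lie in an open half-space.
\item A vector $r\in R$ is semistable for a character $\chi$ if $\langle\lambda,\chi\rangle\geq0$ whenever $\lim_{t\to0}\lambda(t)r$ exists. Integrals over quotients are taken in the sense of stacks.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:prel}

\subsection{Theta functions}
For $\nu=(a+b\tau)/2$ with $a,b\in\bZ$, we have
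\begin{equation}\label{eq:shift}
\theta(z+\nu)=\gamma(\nu)\,e^{-\pi ibz}\,\theta_\nu(z),
\qquad \gamma(\nu)=\zeta(\nu)\,e^{-\pi ib^2\tau/4}.
\end{equation}
Here $\zeta(\nu)$ is a fourth root of unity, and $\zeta(\nu)\zeta(-\nu)$ depends only on the class of $\nu$ in $E[2]$. With $\nu'=(a'+b'\tau)/2$, we will use
\begin{equation}\label{eq:gamma}
\begin{gathered}
\gamma(\pm2\nu)=(-1)^{a+b}e^{-\pi ib^2\tau},\qquad
\gamma(\nu)^8=\gamma(2\nu)^2,\\
\frac{\gamma(\nu-\nu')\gamma(\nu'-\nu)}{\gamma(\nu+\nu')\gamma(-\nu-\nu')}=e^{2\pi ibb'\tau}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:elliptic}
Let $P(\xi)=\prod_i\theta(\rho_i(\xi)+z_i)^{n_i}$, where the $\rho_i$ are integral linear forms on $\bC^r$. Assume that $\sum n_i\rho_i^2=0$ and $\sum n_iz_i\rho_i=0$. Then $P$ is a function on $E^r$, and for $\omega\in(\frac12\Lambda)^r$ we have
\[
P(\omega+\xi)=\prod_i\gamma(\rho_i(\omega))^{n_i}\prod_i\theta_{\rho_i(\omega)}(\rho_i(\xi)+z_i)^{n_i}.
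\]
\end{lem}

\begin{proof}
Write $\omega=(a+b\tau)/2$ with $a,b\in\bZ^r$. By (\ref{eq:shift}), the two sides differ by the exponential of $-\pi i\sum n_i\rho_i(b)(\rho_i(\xi)+z_i)$, and this sum vanishes by assumption. If $\omega\in\Lambda^r$, the constant is $1$ by (\ref{eq:gamma}), because $\sum n_i\rho_i^2=0$ implies that $\sum n_i\rho_i$ is even.
\end{proof}

We use the following shorthand. A \emph{theta weight} is a symbol $[\nu,z]$, where $\nu\in E[2]$ and $z$ is a rational linear form in the parameters and in some variables. Theta weights are multiplied by adding their entries. For a sum $V$ of theta weights, $V^\vee$, $S^2V$ and $\wedge^2V$ have the usual meaning. We put
\[
\Theta\Big(\sum n_i[\nu_i,z_i]\Big)=\prod\theta_{\nu_i}(z_i)^{n_i},
\]
except that the trivial weight $1=[0,0]$ contributes $\theta'(0)$. Finally, we write $t_a=[0,\ep_a]$, $y_l=[0,m_l]$ and $M=y_1+\dots+y_8$.

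\subsection{Jeffrey--Kirwan residues}
Let $R$ be a pointed representation of a torus $T$, with weights $\rho_i$. Let $\eta$ be a rational character which lies in no proper subspace spanned by weights. Then $[R^{ss}(\eta)/T]$ is a proper toric orbifold, possibly empty. For a holomorphic germ $f$ at $0\in\ft$, the Jeffrey--Kirwan residue is
\[
\JK_\eta\Big(\frac f{e(R)}\Big)=\int_{[R^{ss}(\eta)/T]}f
\]
(see \cite{jk95,sv04}). Scaling the coordinates of $R$ with equivariant parameters $s_i$ and localizing, we see that it is the value at $s=0$ of the holomorphic germ
\begin{equation}\label{eq:fixed}
\sum_{B:\ \eta\in\Cone(B)}\frac1{|\det B|}\,
\frac{f(\xi_B)}{\prod_{i\notin B}(\rho_i(\xi_B)+s_i)}.
\end{equation}
Here $B$ runs over the bases among the weights, and $\xi_B$ solves $\rho_i(\xi)+s_i=0$ for $i\in B$. In particular, the residue does not change if we cancel a weight of $R$ against a factor of $f$.

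Now consider a function
\[
F(\xi)=g(\xi)\Big/\prod_i\theta(\rho_i(\xi)+z_i)
\]
on $E^r$, where $g$ is entire and $\rho_i\neq0$. The list of denominators is part of the data. Assume that at each $x\in E^r$ the $\rho_i$ of the denominators vanishing at $x$ lie in an open half-space. We then put
\[
I_\eta(F)=\sum_{x\in E^r}\JK_\eta\big(F(x+\xi)\big).
\]
The sum is finite. For $r=0$ it is the number $F$.

\begin{prop}[{cf.\ \cite{beht15}}]\label{prop:indep}
The number $I(F)=I_\eta(F)$ does not depend on $\eta$.
\end{prop}

\begin{proof}
We may assume that the $\rho_i$ span, since otherwise $I_\eta(F)=0$. For small $s=(s_i)$, define $\xi_s$ by $\sum\rho_i(\xi_s)\rho_i=\sum s_i\rho_i$. By Lemma \ref{lem:elliptic},
\[
F_s(\xi)=g(\xi+\xi_s)\Big/\prod_i\theta(\rho_i(\xi)+z_i+s_i)
\]
is again a function on $E^r$. For general $s$, the divisors $D_i$ of its denominators have normal crossings. For a basis $B$, let $r_B$ be the sum over the points of $\bigcap_{i\in B}D_i$ of the coefficient of $1/\prod_{i\in B}\rho_i$ in $F_s$, divided by $|\det B|$. By (\ref{eq:fixed}),
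\[
I_\eta(F)=\lim_{s\to0}\sum_{\eta\in\Cone(B)}r_B .
\]

Let $\eta$ cross a hyperplane $\Pi$ spanned by weights, at a general point $\eta_0$. The sum changes by $\sum_{B'}\sum_{\rho_i\notin\Pi}\pm r_{B'\cup\{i\}}$. Here $B'$ runs over the bases of $\Pi$ with $\eta_0\in\Cone(B')$, and the sign records the side of $\Pi$ containing $\rho_i$. The Poincar\'e residue of $F_s\,d\xi$ along the compact curve $\bigcap_{i\in B'}D_i$ is a meromorphic one-form. Up to a common sign, the inner sum is the sum of its residues. Hence it vanishes.
\end{proof}

\subsection{Residues and zero loci}
Let $H$ be a reductive group with maximal torus $T$. Let $R$ be a pointed representation, $O$ any representation, $\chi$ a character, and $f$ a $W_H$-invariant germ on $\ft$. We fix a faithful representation $\bV$, with weights $v_1,\dots,v_n$. For $\delta\in\bQ^n$ and $w\in S_n$, put $\delta_w=\sum\delta_{w(i)}v_i$, and define
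\[
\cJ_\chi(H,R,O;f)=\frac1{n!\,|W_H|}\sum_{w\in S_n}
\JK_{N\chi+\delta_w}\Big(\frac{f\,\Delta_H\,e(O)}{e(R)}\Big).
\]
We take $\delta$ with distinct entries, such that no $\delta_w$ lies in a proper subspace spanned by weights of $R$ and differences $v_i-v_j$. We then take $N\gg0$. For a fixed $k$, only finitely many groups and representations will occur, and we use the same $\delta$ and $N$ for all of them.

\begin{prop}\label{prop:slice}
Let $\mu\colon R\to O$ be an equivariant polynomial map, and put $Z=\mu^{-1}(0)\cap R^{ss}(\chi)$. For a point $b$ of a closed orbit in $Z$, let $H_b$ be its stabilizer, and put
\[
R_b=\ker(d\mu_b)/\mathfrak h\,b,\qquad O_b=\coker(d\mu_b).
\]
Assume that $Z$ has finitely many closed orbits and that every $R_b$ is pointed for $H_b$. Then
\[
\cJ_\chi(H,R,O;f)=\sum_{Hb\ \mathrm{closed}}\cJ_0(H_b,R_b,O_b;f|_{H_b}).
\]
\end{prop}

\begin{proof}
Let $\cF$ be the variety of complete flags in $\bV$. Give $R\times\cF$ the ample linearization which restricts to $N\chi+\delta_w$ over the $n!$ coordinate flags. By the choice of $\delta$, semistability equals stability for $T$, and hence for $H$. Since $R$ is pointed, the quotients $\cY_T$ and $\cY_H$ are proper smooth Deligne--Mumford stacks. Martin's integration formula \cite{mar00} states that
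\[
\int_{\cY_H}\beta=\frac1{|W_H|}\int_{\cY_T}\beta\,\Delta_H
\]
for every $H$-equivariant class $\beta$. For disconnected $H$, it follows from the formula for $H^0$ by dividing by $|\pi_0(H)|$. A general diagonal matrix defines a $T$-invariant vector field on $\cF$, with simple zeros at the coordinate flags. Therefore
\begin{equation}\label{eq:Jint}
\cJ_\chi(H,R,O;f)=\frac1{n!}\int_{\cY_H}f\,e(O)\,e(T_\cF).
\end{equation}

Since $N\gg0$, the semistable locus in $R\times\cF$ is the semistable locus of $R^{ss}\times\cF$ relative to $R^{ss}/\!/H$ (see \cite{rei89}). The map $\mu$ defines a section of $O$ on $\cY_H$. So $e(O)$ is the push-forward of a localized top Chern class \cite[Section 14.1]{ful98}, supported over $Z$. It is a sum of contributions of the finitely many points of $Z/\!/H$.

Take a closed orbit $Hb$. By Luna's theorem \cite{lun73}, there is a smooth affine $H_b$-stable slice $S\ni b$, with tangent space $R/\mathfrak hb$, such that $H\times_{H_b}S\to R^{ss}$ is the base change of an \'etale map $S/\!/H_b\to R^{ss}/\!/H$. Split $O=\operatorname{im}(d\mu_b)\oplus O_b$, and write $\mu|_S=(\mu'',\mu')$ accordingly. After shrinking $S$ to a saturated open subset, $\mu''$ cuts out transversally a smooth subvariety $S'$, with tangent space $R_b$ at $b$. As $R_b$ is pointed, $R_b/\!/H_b$ is a point. Luna's theorem for the fixed point $b\in S'$ then allows us to shrink further so that $S'\cong R_b$.

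The map $[(S\times\cF)^{ss}/H_b]\to\cY_H$ is \'etale. It identifies the zero scheme of $\mu$ with the part of the zero scheme in $\cY_H$ lying over $[b]$. The character $\chi$ is trivial on $H_b^0$, so the linearization on $S\times\cF$ is given by the $\delta_w$ alone. Localized Chern classes commute with \'etale pull-back. Since $\mu''$ is a regular section, the localized class of $\mu$ is that of $\mu'$ on the proper stack $[(R_b\times\cF)^{ss}/H_b]$. By (\ref{eq:Jint}) for $H_b$, its contribution is $\cJ_0(H_b,R_b,O_b;f|_{H_b})$.
\end{proof}

\section{E-strings and quivers on the blow-up}\label{sec:quiver}

\subsection{The elliptic genus}
A \emph{sector} of $\rO(k)$ is a subset $J\subset E[2]$ such that $k-|J|=2r$ for an integer $r\geq0$. We attach to it the torus $E^r$, with coordinates $u_1,\dots,u_r$, a group $W_J$ and a sum of theta weights $U$:
\[
W_J=\big(\{\pm1\}^r\rtimes S_r\big)\times\{\pm1\}^J,\qquad
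U=\sum_{i=1}^r\big([0,u_i]+[0,-u_i]\big)+\sum_{\nu\in J}[\nu,0].
\]
The last factor of $W_J$ acts trivially on $E^r$. Put
\[
\cU(U;t_1,t_2,M)=(1+t_1t_2)\wedge^2U+MU-(t_1+t_2)S^2U,
\qquad F_J=\Theta(\cU).
\]
The function $F_J$ is elliptic and $W_J$-invariant. Its denominators are the weights of $(t_1+t_2)S^2U$ which involve $u$.

We will check pointedness in the following way. Suppose that some denominators vanish at one point, and that a non-negative integral combination of their linear parts is zero. Then the same combination of their parameters is a torsion point of $E$, and so it vanishes by genericity. Here the parameters are $\ep_1$ and $\ep_2$, so the combination is trivial. Thus $I(F_J)$ is defined.

\begin{defin}[\cite{kklpv17}]\label{def:Z}
The elliptic genus of $k$ E-strings is
\[
Z_k(m;\ep_1,\ep_2)=\sum_J\frac1{|W_J|}\,I(F_J).
\]
\end{defin}

We have omitted a normalizing factor of the form $C(\tau)^k$, which does not affect the equations. The points that contribute are torsion points translated by rational combinations of $\ep_1,\ep_2$. Hence $Z_k$ is a finite expression in theta functions and their derivatives, entire in $m$ and meromorphic in $\ep_1,\ep_2$.

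Since $\theta_0$ is odd and the other $\theta_\nu$ are even, we have
\begin{equation}\label{eq:parity}
\Theta(y^{-1}U)=\kappa_J\,\Theta(yU)
\end{equation}
for every $y=[0,z]$ involving some $m_l$. Here $\kappa_J=-1$ if $0\in J$, and $\kappa_J=1$ otherwise. It follows that $Z_k$ is invariant under $W(D_8)$.

\subsection{Three quivers}
Let $V$ be a vector space and $U$ a quadratic space, both of dimension $k$. Each quiver consists of a group $G$, an equivariant map $\mu\colon R\to O$, and a further representation $L$. The factors $t_a,y_l$ record the action of an auxiliary torus.

\medskip\noindent
\textbf{Quiver I.} Let $G=\GL(V)$. A point of $R$ consists of symmetric maps $A_1,A_2\colon V^\vee\to V$ and $d\colon V\to V^\vee$:
\begin{gather*}
R=(t_1+t_2)S^2V+S^2V^\vee,\qquad O=t_1t_2\wedge^2V,\qquad L=MV,\\
\mu=A_1dA_2-A_2dA_1.
\end{gather*}
We put $\alpha=-(\frac12,\dots,\frac12)$ and $c=\alpha\cdot m+\ep_1+\ep_2$.

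\medskip\noindent
\textbf{Quiver II.} Let $G=\GL(V)\times\rO(U)$. A point of $R$ consists of maps $A_1,A_2\colon V^\vee\to U$ and $d\colon U\to V^\vee$:
\begin{gather*}
R=(t_1+t_2)VU+V^\vee U,\qquad O=t_1t_2\wedge^2V+(t_1+t_2)\wedge^2U,\\
L=(y_1+y_2)V+(y_3+\dots+y_8)U,\\
\mu=\big(A_1^TA_2-A_2^TA_1,\ A_1d-(A_1d)^T,\ A_2d-(A_2d)^T\big).
\end{gather*}
We put $\alpha=(-1,-1,0,\dots,0)$ and $c=\alpha\cdot m+\ep_1+\ep_2$.

\medskip\noindent
\textbf{Quiver III.} Take Quiver II. Add a vector $\psi\in t_1t_2^{-1}y_1^{-1}U$ to $R$, and the component $A_2^T\psi\in t_1y_1^{-1}V$ to $\mu$ and $O$. Replace $L$ by
\[
L=t_2y_1V+(y_2+\dots+y_8)U.
\]
We put $\alpha=0$ and $c=0$.

\medskip
In each case let $\cV=\fg+O+L-R$, where $\fg=VV^\vee$ for Quiver I and $\fg=VV^\vee+\wedge^2U$ otherwise. Substitute $V=\sum[0,\phi_i]$ and $U=\sum[0,v_i]$, with independent variables $\phi_i,v_i$. We define
\begin{equation}\label{eq:P}
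P=\begin{cases}
\theta\big(c+2\sum\phi_i\big)\,\Theta(\cV)&\text{for I},\\[4pt]
\theta\big(c+\sum\phi_i+\sum v_i\big)\,
\dfrac{\theta(c')}{\theta(c'+2\sum v_i)}\,\Theta(\cV)&\text{for II and III}.
\end{cases}
\end{equation}
Here $2c'=m_3+\dots+m_8-m_1-m_2$ for II, and $2c'=m_1+\dots+m_8-2\ep_1$ for III.

\begin{lem}\label{lem:P}
The function $P$ is elliptic, and symmetric in the $\phi_i$ and in the $v_i$. For $\omega\in(\frac12\Lambda)^k$, the translate $P(\omega+\phi,\omega+v)$ is given by the same formula (\ref{eq:P}), with $V=\sum[\omega_i,\phi_i]$ and $U=\sum[\omega_i,v_i]$.
\end{lem}

\begin{proof}
Put $p_j=\sum\phi_i^j$ and $s_j=\sum v_i^j$. The sums of the squares of the linear parts are
\begin{gather*}
S^2V:\ (k+2)p_2+p_1^2,\qquad \wedge^2V:\ (k-2)p_2+p_1^2,\qquad VV^\vee:\ 2kp_2-2p_1^2,\\
VU:\ k(p_2+s_2)+2p_1s_1,\qquad V^\vee U:\ k(p_2+s_2)-2p_1s_1 .
\end{gather*}
So $\cV$ contributes $-4p_1^2$ for I, and $4s_1^2-(p_1+s_1)^2$ for II and III. The other factors of (\ref{eq:P}) cancel these forms. The second condition of Lemma \ref{lem:elliptic} is the definition of $c$ in the $\phi$-directions, and of $c'$ in the $v$-directions.

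It remains to compute the constant in Lemma \ref{lem:elliptic}, using (\ref{eq:gamma}). Write $\omega_i=(a_i+b_i\tau)/2$. For Quiver I, each pair $i<j$ contributes $e^{2\pi ib_ib_j\tau}$, and each $i$ contributes $\gamma(\omega_i)^8/\gamma(2\omega_i)^3=\gamma(2\omega_i)^{-1}$. Their product is the inverse of the contribution $\gamma(2\sum\omega_i)$ of the first factor. For II and III, each pair contributes $\gamma(\omega_i+\omega_j)^4\gamma(\omega_i-\omega_j)\gamma(\omega_j-\omega_i)$ to both the numerator and the denominator. Each $i$ contributes $\gamma(\omega_i)^8/\gamma(2\omega_i)^2=1$, and the two remaining constants $\gamma(2\sum\omega_i)$ cancel.
\end{proof}

For Quiver I there is a single sector, with torus $E^k$, group $S_k$ and integrand $P$. For II and III, the sectors are those of $\rO(k)$, with torus $E^k\times E^r$ and group $S_k\times W_J$. The integrand $P_J$ is the restriction of
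\[
P\Big/\prod_{i=1}^r(v_{2i-1}+v_{2i})
\qquad\text{to}\qquad
v=\big(u_1,-u_1,\dots,u_r,-u_r,(\nu)_{\nu\in J}\big).
\]
In all cases the denominators are the weights of $R$ which involve a variable. A non-negative relation among those vanishing at a point can only involve $d$, by genericity. But all weights of $d$ are negative on the center of $\GL(V)$. Hence $I$ is defined for these integrands. We write $\langle P\rangle$ for the sum of its values over the sectors, each divided by the order of the group of the sector.

\subsection{Graded vector spaces}
Let $G$ be a product of general linear and orthogonal groups. A \emph{grading} of $G$ is a grading of each defining representation by the abelian group $E$, for which the quadratic forms have degree zero. The automorphism group $G_x$ of a grading $x$ is again a product of general linear and orthogonal groups.

A graded quadratic space $U$ determines the sector $J=\{\nu\in E[2]:\dim U_\nu\text{ is odd}\}$, and its remaining degrees $\pm u_i$ determine a $W_J$-orbit in $E^r$. In this way the isomorphism classes of gradings correspond to the orbits of points in the tori of all sectors. The stabilizer of a point $x$ is $W_{G_x}$.

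Give $t_a$ and $y_l$ the degrees $\ep_a$ and $m_l$. Let $R_x$ and $O_x$ be the parts of degree zero, so that $\mu$ maps $R_x$ to $O_x$. Near $x$ the integrand has the form
\[
f_x\,\Delta_{G_x}\,e(O_x)/e(R_x)
\]
with a holomorphic $W_{G_x}$-invariant germ $f_x$. Take $\bV=V$ or $V\oplus U$. By Proposition \ref{prop:indep}, we may average over the parameters $N\chi+\delta_w$. This family is invariant under the group of each sector. Collecting the points into orbits, we get
\begin{equation}\label{eq:local}
\langle P\rangle=\sum_{[x]}\cJ_\chi(G_x,R_x,O_x;f_x),\qquad \chi=(\det V)^{\pm1}.
\end{equation}
The same argument, with $\chi=0$ and any faithful $\bV$, writes $Z_k$ as a sum over the gradings of $\rO(k)$. It writes a product $Z_{k_1}Z_{k_2}$ as a sum over the gradings of $\rO(k_1)\times\rO(k_2)$.

\section{Blow-up equations and $E_8$ symmetry}\label{sec:proof}

\subsection{Blow-up equations}
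We now prove the main theorem.

\begin{thm}\label{thm:blowup}
The equations (\ref{eq:unity}) and (\ref{eq:vanishing}) hold for all $k\geq0$.
\end{thm}

Fix one of the quivers and a grading $x$. Let $Z^\pm\subset R_x$ be the locus of zeros of $\mu$ which are semistable for $(\det V)^{\pm1}$. We need three lemmas to determine its closed orbits.

\begin{lem}\label{lem:minus}
The locus $Z^-$ is empty unless $R_x$ contains a point $b$ for which $d$ is invertible and all other components vanish. In that case $d$ identifies $V$ with a graded quadratic space $U$. The orbit of $b$ is the only closed orbit, its stabilizer is $\rO(U)_x$, and $R_b$ is the part of degree zero of $(t_1+t_2)S^2U$. For Quiver III we add the vector $\psi$ to $R_b$.
\end{lem}

\begin{proof}
Suppose that $d$ is not invertible. Take the cocharacter with weight $1$ on $\ker(d^T)\subset V$, and weight $0$ on a graded complement. The limit exists, so the point is unstable. Conversely, $\det d$ is a semi-invariant, so a point with invertible $d$ is semistable.

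If $d$ is invertible, we can normalize $d=1$. Then $A_1$ and $A_2$ are symmetric, by definition for Quiver I and by the relations for II and III. Linearizing this normalization gives $R_b$. It is pointed by genericity. So a cocharacter of the stabilizer contracts it, and every orbit in $Z^-$ has $b$ in its closure.
\end{proof}

The next lemma is a graded form of the Kronecker--Weierstrass theory of pencils.

\begin{lem}\label{lem:pencil}
Let $A_1,A_2\colon K\to Q$ be maps of degrees $-\ep_1,-\ep_2$ between $E$-graded spaces of the same dimension. Put $A(s)=A_1+sA_2$.
\begin{enumerate}
\item Suppose that $\det A(s)$ is not identically zero. Then there are graded decompositions $K=K_1\oplus K_2$ and $Q=Q_1\oplus Q_2$, preserved by both maps, such that $A_a\colon K_a\to Q_a$ is bijective. The graded dimensions of the summands are locally constant in families.
\item Otherwise, let $K'$ be the span of the spaces $\ker A(s)$ for general $s$, and put $Q'=A_2K'$. These spaces are graded, $A_1K'\subset Q'$, and $\dim Q'<\dim K'$.
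\end{enumerate}
\end{lem}

\begin{proof}
The gradings amount to an action of a diagonalizable group, which rescales $A_1$ and $A_2$. So any subspace which is canonically attached to the pair, and is unchanged by rescaling, is graded.

(1) The coefficients of $\det A(s)$ have distinct degrees, so only one is nonzero. Hence $A_1+A_2$ is invertible, and $A_2(A_1+A_2)^{-1}$ has only the eigenvalues $0$ and $1$. Let $Q_1,Q_2$ be the corresponding generalized eigenspaces, and put $K_a=(A_1+A_2)^{-1}Q_a$. They are unchanged by rescaling. The projectors onto them are regular functions of $(A_1,A_2)$.

(2) On $\ker A(s)$ we have $A_1=-sA_2$, so $A_1K'\subset Q'$. If $A_2\colon K'\to Q'$ were bijective, then $A_2^{-1}A_1$ would have infinitely many eigenvalues on $K'$.
\end{proof}

\begin{lem}\label{lem:plus}
The closed orbits of $Z^+$ correspond to the isomorphism classes of pairs $(U_1,U_2)$ of graded quadratic spaces such that
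\begin{equation}\label{eq:split}
\begin{aligned}
&V\cong t_1^{-1/2}U_1+t_2^{-1/2}U_2&&\text{for I},\\
&V\cong t_1^{-1}U_1+t_2^{-1}U_2,\quad U\cong U_1+U_2&&\text{for II and III}.
\end{aligned}
\end{equation}
The corresponding point $b$ has $A_1=\diag(1,0)$ and $A_2=\diag(0,1)$, and its other components vanish. Its stabilizer is the group of graded isometries of $U_1$ and $U_2$. The space $R_b$ is the part of degree zero of
\begin{equation}\label{eq:Rb}
(t_1+t_2/t_1)S^2U_1+(t_2+t_1/t_2)S^2U_2 .
\end{equation}
For Quiver III we add a vector $\psi\in t_1t_2^{-1}y_1^{-1}U_1$ to $R_b$.
\end{lem}

\begin{proof}
\emph{Step 1.} We show that a zero of $\mu$ is unstable if $\det A(s)$ vanishes identically. Let $K'\subset V^\vee$ and $Q'$ be as in Lemma \ref{lem:pencil} (2). Take $v\in\ker A(s)$ and $w\in\ker A(s')$, with $s\neq s'$ general.

Consider Quiver I. By symmetry of the $A_a$,
\[
(s-s')\langle A_2v,w\rangle=\langle A(s)v,w\rangle-\langle v,A(s')w\rangle=0 .
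\]
By continuity, $Q'\subset K'^\perp\subset V$. The relation gives $A(s)dA_2v=A_2dA(s)v=0$, so $dQ'\subset K'$. Take a cocharacter of $G_x$ with weights $1,0,-1$ on the successive quotients of $Q'\subset K'^\perp\subset V$. The inclusions $A_aK'\subset Q'$ and $dQ'\subset K'$ say that the limit exists. The weight on $\det V$ is $\dim Q'-\dim K'<0$.

Consider Quivers II and III. The first relation gives
\begin{equation}\label{eq:cokernel}
A(s)^TA_2v=A_2^TA(s)v=0 .
\end{equation}
Hence $(s-s')\langle A_2v,A_2w\rangle=\langle A_2v,A(s)w\rangle=0$, and $Q'\subset U$ is isotropic. Let $K''\subset V^\vee$ be the annihilator of $A_1^TQ'+A_2^TQ'$. It contains $K'$, and $A_aK''\subset Q'^\perp$. By (\ref{eq:cokernel}) we have $A_1^TQ'\subset A_2^TQ'$, so $\codim K''\leq\dim Q'$.

Next, $A(s)dA_2v=d^TA(s)^TA_2v=0$, so $dQ'\subset K'$. The symmetric operators $A_ad$ therefore preserve $Q'$, and hence $Q'^\perp$. This means that $d(Q'^\perp)\subset K''$. For Quiver III, the relation $A_2^T\psi=0$ gives $\psi\in Q'^\perp$. Take a cocharacter of $G_x$ with weights $1,0,-1$ on both filtrations
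\[
K'\subset K''\subset V^\vee,\qquad Q'\subset Q'^\perp\subset U .
\]
The limit exists, and the weight on $\det V$ is $\codim K''-\dim K'<0$.

\emph{Step 2.} Now take a point of $Z^+$ and apply Lemma \ref{lem:pencil} (1). Identifying $K_a$ with $Q_a$ by $A_a$, we have
\[
A_1=\diag(1,Y),\qquad A_2=\diag(X,1),\qquad d=(d_{ab}).
\]
The operators $X,Y$ have degrees $\pm(\ep_1-\ep_2)$, so they are nilpotent. The symmetry of the $A_a$ for Quiver I, or the first relation for II and III, gives $\langle u_1,u_2\rangle=\langle Xu_1,Yu_2\rangle$ for vectors in the two summands. By nilpotency the summands are orthogonal. They are therefore quadratic spaces as in (\ref{eq:split}), and $X,Y$ are symmetric.

For Quiver I, the off-diagonal block of $\mu$ is $d_{12}-Xd_{12}Y$. For II and III, the symmetry of $A_1d$ and $A_2d$ shows that $d_{11},d_{22}$ are symmetric, and that $d_{12}=(Yd_{21})^T$ and $d_{21}=(Xd_{12})^T$. In all cases $d_{12}=Xd_{12}Y$, and hence $d_{12}=d_{21}=0$. For Quiver III we also get $\psi\in U_1$.

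So our point is $b+r$, where $r=(X,d_{11},Y,d_{22},\psi)$ lies in the space in the statement. This space is pointed for the stabilizer of $b$, by genericity applied to each of the two factors. Hence the orbit has $b$ in its closure. The point $b$ is semistable because $\det(A_1+A_2)\neq0$. Its orbit is determined by the graded dimensions of $U_1$ and $U_2$, which are locally constant on $Z^+$. So the closed orbits are exactly the orbits of these points $b$.

\emph{Step 3.} We compute $R_b$. For Quiver I, $d\mu_b$ is the projection to $d_{12}$, and $\fg_xb$ consists of all blocks of $A_1,A_2$ other than $X,Y$. For II and III, the action of $\GL(V)$ reduces a tangent vector to the form
\[
\dot A_1=\begin{pmatrix}0&0\\C_1&Y\end{pmatrix},\qquad
\dot A_2=\begin{pmatrix}X&C_2\\0&0\end{pmatrix}.
\]
The linearized relations say that $X,Y,d_{11},d_{22}$ are symmetric, that $d_{12}=d_{21}=0$, that $C_2=-C_1^T$, and that $\psi\in U_1$. The block $C_1$ is removed by the off-diagonal part of $\mathfrak o(U)$. This gives (\ref{eq:Rb}).
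\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
The roots of $E_8$ form two $W(D_8)$-orbits, represented by the vectors $\alpha$ of Quivers I and II. So it suffices to treat the three values of $\alpha$ attached to the quivers. We compute $\langle P\rangle$ by (\ref{eq:local}) and Proposition \ref{prop:slice}, for both signs of $\chi$.

First take $\chi=\det V$. By Lemma \ref{lem:plus}, the pairs consisting of a grading $x$ and a closed orbit $G_xb$ correspond to the gradings $x'$ of the groups
\[
G'=\rO(k_1)\times\rO(k_2),\qquad k_1+k_2=k.
\]
The stabilizer of $b$ is $G'_{x'}$. Let $T'$ be its maximal torus, and let $(J_1,J_2)$ be the sector of $x'$. Write $\cV'$ for the result of substituting (\ref{eq:split}) in $\cV$, with $U_a$ the sum of theta weights of the sector $J_a$.

Note that $U_a^\vee=U_a$ and $U_aU_a=S^2U_a+\wedge^2U_a$. The coefficient of $U_1U_2$ in $\cV'$ is
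\[
(t_1/t_2)^{1/2}+(t_2/t_1)^{1/2}+(t_1t_2)^{1/2}-(t_1+t_2)(t_1t_2)^{-1/2}-(t_1t_2)^{1/2}=0
\]
for Quiver I, and
\[
t_1/t_2+t_2/t_1+1+(1+t_1+t_2)-(t_1+t_2)(t_1^{-1}+t_2^{-1})-(t_1+t_2)=0
\]
for II and III. Put $M_a=\sum_lt_a^{\alpha_l}y_l$. For I and II, the remaining terms give
\begin{equation}\label{eq:Vsplit}
\cV'=\cU(U_1;t_1,t_2/t_1,M_1)+\cU(U_2;t_1/t_2,t_2,M_2).
\end{equation}
For III the same holds, except that $y_1U_1$ is replaced by $(y_1^{-1}+y-y^{-1})U_1$, where $y=t_2y_1/t_1$. By (\ref{eq:parity}), this does not change $\Theta(\cV')$.

We claim that, as germs at $x'$,
\begin{equation}\label{eq:germ}
f_x|_{T'}\;\Delta_{G'_{x'}}\,\frac{e(O_b)}{e(R_b)}
=\theta(c-k_1\ep_1-k_2\ep_2)\,\Theta(\cV').
\end{equation}
Apply Lemma \ref{lem:P} with the half-periods occurring in $U_1$ and $U_2$. For Quivers II and III, a half-period $\nu\in J_1\cap J_2$ gives a pair of weights $[\nu,\pm v]$ of $U$, with $v=0$ on $T'$. Thus near $x$ the integrand is $\Theta(\cV)$ times a factor which restricts to $\theta(c-k_1\ep_1-k_2\ep_2)$.

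To pass to $f_x$, we replace $\theta_\nu(z)$ by $\theta_\nu(z)/\rho$ for each nonzero weight $\rho$ of $\fg_x$, $O_x$ and $R_x$. Suppose that $\rho$ restricts to zero on $T'$. Then the restricted theta weight involves no variable and has degree zero. By genericity it is trivial, and $\theta_\nu(z)/\rho$ restricts to $\theta'(0)=\Theta(1)$. Consequently, the right side of (\ref{eq:germ}) is $f_x|_{T'}$ times the product, with signed multiplicities, of the nonzero weights of the virtual $T'$-module
\[
\fg_x+O_x-R_x=\fg'_{x'}+O_b-R_b .
\]
The zero weight has multiplicity $\dim T'$ in this module, by (\ref{eq:Vsplit}). It does not occur in $R_b$, so it does not occur in $O_b$. This proves (\ref{eq:germ}).

By (\ref{eq:Vsplit}), $\Theta(\cV')$ is the product of the integrands $F_{J_1}$ and $F_{J_2}$, with the parameters of (\ref{eq:unity}). By (\ref{eq:Rb}), the weights of $R_b$ are exactly the denominators of this product which vanish at $x'$. The only exceptions are the weights of $\psi$ for Quiver III, which cancel against the numerator and so do not affect the residue. Summing over $x'$, we obtain
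\begin{multline*}
\langle P\rangle=\sum_{k_1+k_2=k}\theta(c-k_1\ep_1-k_2\ep_2)\\
\times Z_{k_1}(m+\ep_1\alpha;\ep_1,\ep_2-\ep_1)\,
Z_{k_2}(m+\ep_2\alpha;\ep_1-\ep_2,\ep_2).
\end{multline*}

Now take $\chi=(\det V)^{-1}$. By Lemma \ref{lem:minus}, we get a sum over the gradings of $\rO(k)$. For Quivers I and II, the substitution $V=U$ turns $\cV$ into $\cU(U;t_1,t_2,M)$. The argument above then gives
\[
\langle P\rangle=\theta(c)\,Z_k(m;\ep_1,\ep_2).
\]
For Quiver III, the germ $f_x$ contains the first factor of (\ref{eq:P}). On the torus of the stabilizer, this factor restricts to $\theta(0)=0$. Hence $\langle P\rangle=0$. Comparing the two chambers proves (\ref{eq:unity}) and (\ref{eq:vanishing}).
\end{proof}

\subsection{$E_8$ symmetry}
In this subsection $\ep_1,\ep_2$ are very general real numbers. A \emph{Fourier series} is a Puiseux series in $q$ whose coefficients are finite linear combinations of the functions $e^{2\pi i\lambda\cdot m}$, with $\lambda\in\bQ^8$. By the description after Definition \ref{def:Z}, each $Z_k(m;\ep_1,\ep_2)$ is a Fourier series.

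\begin{thm}\label{thm:unique}
Let $\tilde Z_k(m;\ep_1,\ep_2)$, $k\geq0$, be Fourier series which satisfy (\ref{eq:unity}) for all roots $\alpha$. If $\tilde Z_0=1$ and $\tilde Z_1=Z_1$, then $\tilde Z_k=Z_k$ for all $k$.
\end{thm}

\begin{proof}
Let $k\geq2$, and assume the assertion for smaller indices. Let $D,D',D''$ be the values of $\tilde Z_k-Z_k$ at $(\ep_1,\ep_2)$, $(\ep_1,\ep_2-\ep_1)$ and $(\ep_1-\ep_2,\ep_2)$. By Theorem \ref{thm:blowup}, for each root $\alpha$ we have
\begin{equation}\label{eq:hom}
\theta(c)D(m)-\theta(c-k\ep_1)D'(m+\ep_1\alpha)-\theta(c-k\ep_2)D''(m+\ep_2\alpha)=0 .
\end{equation}
Let $a_{s,\lambda}\in\bC^3$ be the coefficient of $q^se^{2\pi i\lambda\cdot m}$ in $(D,D',D'')$. For $n\in\bQ$, define a linear form
\[
\ell_n(a,a',a'')=a-e^{2\pi in\ep_1}a'-e^{2\pi in\ep_2}a'' .
\]
Since $\ep_1,\ep_2$ are very general, any three of these forms with distinct indices are linearly independent. For each $j\in\bZ+\frac12$, the vector $a_{s,\lambda}$ contributes to (\ref{eq:hom}) a nonzero multiple of $\ell_{\lambda\cdot\alpha-jk}(a_{s,\lambda})$, at frequency $\lambda+j\alpha$ and order $s+j^2/2$.

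Suppose that $(D,D',D'')\neq0$. Let $s_0$ be the least order which occurs. Let $s_1\leq\infty$ be the least order at which a nonzero frequency occurs.

Assume first that $s_1\leq s_0+1$. Take a longest $\lambda$ with $a=a_{s_1,\lambda}\neq0$. Let $\alpha\neq\lambda$ be a root with $\lambda\cdot\alpha\geq0$, and consider the frequency $\lambda+\alpha/2$ at order $s_1+\frac18$. The only nonzero frequencies that can contribute are $\lambda$ and $\lambda+\alpha$, and the latter is too long. The zero frequency would require $j\geq\frac52$, which gives too high an order. Hence
\[
\ell_{\lambda\cdot\alpha-k/2}(a)=0 .
\]
If $\lambda\cdot\alpha=0$, the frequency $\lambda-\alpha/2$ gives in the same way $\ell_{k/2}(a)=0$.

If $\lambda$ is a root, we take $\lambda\cdot\alpha=0$ and $1$. Then $a$ is killed by $\ell_{-k/2}$, $\ell_{k/2}$ and $\ell_{1-k/2}$, whose indices are distinct because $k\geq2$. If $\lambda$ is not a root, we use the fact that $\lambda\cdot\alpha$ takes at least three non-negative values. To see this, we may assume that $\lambda$ is dominant. If it is regular, take a simple root, its sum with an adjacent one, and the highest root. Otherwise, take a root orthogonal to $\lambda$, a simple root with positive value, and the highest root, in which every simple root has coefficient at least $2$. In either case $a=0$, a contradiction.

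Hence $s_1>s_0+1$. Consider the frequencies $\pm\alpha/2$ at order $s_0+\frac18$, and $3\alpha/2$ at order $s_0+\frac98$. Only $a_{s_0,0}$ contributes to them. So it is killed by $\ell_{\pm k/2}$ and $\ell_{-3k/2}$, and therefore vanishes. This contradicts the choice of $s_0$.
\end{proof}

\begin{thm}\label{thm:E8}
For all $k\geq0$, $w\in W(E_8)$ and $\beta,\beta'\in E_8$, we have
\[
Z_k(wm)=Z_k(m),\qquad
Z_k(m+\beta'+\tau\beta)=e^{-\pi ik\tau\,\beta\cdot\beta-2\pi ik\,\beta\cdot m}\,Z_k(m).
\]
\end{thm}

\begin{proof}
The group $W(E_8)$ permutes the equations (\ref{eq:unity}) and fixes $Z_1$. So Theorem \ref{thm:unique} applies to $\tilde Z_k(m)=Z_k(wm)$. This proves the first identity for very general real $\ep_1,\ep_2$, and hence for all values by analytic continuation.

For $\beta,\beta'\in D_8$, the second identity holds already for each integrand $F_J$, by the quasi-periodicity of $\Theta(y_lU)$ in $m_l$. The $W(E_8)$-translates of $D_8$ generate $E_8$, so the general case follows from the first identity.
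\end{proof}

\section{Examples}\label{sec:ex}

\subsection{One string}
The group $\rO(1)$ has four sectors $J=\{\nu\}$, each with $|W_J|=2$. Hence
\[
Z_1=\frac{\vartheta_{E_8}(m)}{\theta(\ep_1)\theta(\ep_2)},
\qquad
\vartheta_{E_8}(m)=\frac12\sum_{\nu\in E[2]}\prod_{l=1}^8\theta_\nu(m_l).
\]
The integrand of Quiver I is
\[
P(\phi)=\frac{\theta'(0)\,\theta(c+2\phi)\prod_l\theta(\phi+m_l)}
{\theta(2\phi+\ep_1)\,\theta(2\phi+\ep_2)\,\theta(-2\phi)} .
\]
It has twelve simple poles. The eight with $2\phi=-\ep_1$ or $2\phi=-\ep_2$ belong to the positive chamber, and the four with $2\phi=0$ to the negative one. The residue theorem gives
\[
\frac{\theta(c-\ep_1)\,\vartheta_{E_8}(m+\ep_1\alpha)}{\theta(\ep_1)\theta(\ep_2-\ep_1)}
+\frac{\theta(c-\ep_2)\,\vartheta_{E_8}(m+\ep_2\alpha)}{\theta(\ep_1-\ep_2)\theta(\ep_2)}
=\frac{\theta(c)\,\vartheta_{E_8}(m)}{\theta(\ep_1)\theta(\ep_2)} .
\]
This equation is homogeneous in $Z_1$, which is why $Z_1$ must be prescribed in Theorem \ref{thm:unique}.

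\subsection{Two strings}
The group $\rO(2)$ has the sector $J=\emptyset$, and six sectors $J=\{\nu,\nu'\}$. Definition \ref{def:Z} gives the formula of \cite{kklpv17}:
\begin{align*}
Z_2={}&\frac1{4\,\theta(\ep_1)\theta(\ep_2)}\sum_{\nu}
\left(\frac{\prod_l\theta_\nu(m_l+\frac{\ep_1}2)\,\theta_\nu(m_l-\frac{\ep_1}2)}{\theta(2\ep_1)\,\theta(\ep_2-\ep_1)}+(\ep_1\leftrightarrow\ep_2)\right)\\
&+\frac1{4\,\theta(\ep_1)^2\theta(\ep_2)^2}\sum_{\{\nu,\nu'\}}
\frac{\theta_{\nu+\nu'}(0)\,\theta_{\nu+\nu'}(\ep_1+\ep_2)}{\theta_{\nu+\nu'}(\ep_1)\,\theta_{\nu+\nu'}(\ep_2)}
\prod_l\theta_\nu(m_l)\,\theta_{\nu'}(m_l).
\end{align*}
By Theorem \ref{thm:E8}, this expression is invariant under $W(E_8)$.

Put $a=\pi\ep_1$ and $b=\pi\ep_2$. The leading terms in $q$ are
\[
Z_1\sim\frac{q^{-1/4}}{4\sin a\sin b},\qquad
Z_2\sim\frac{q^{-1/2}\cos(a+b)}{8\sin a\sin b\sin2a\sin2b}.
\]
After clearing denominators, the leading term of (\ref{eq:vanishing}) is the identity
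\[
\sin2a+\sin2b=2\sin(a+b)\cos(a-b).
\]
Given this, the leading term of (\ref{eq:unity}) reduces to
\[
\sin2b-\sin2a=2\cos(a+b)\sin(b-a).
\]

\end{document}
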